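\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{The Interbank Network from Balance Sheet Totals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of an interbank network can be recovered from the total
interbank assets and liabilities of its $N$ banks, when contract sizes are
independent and their density decays like $w^{-1-\alpha}$. For $\alpha<1$, which
includes the exponent $1.87$ reported for Austria, a parameter-free matching rule
reconstructs the liability matrix from a single date. Its relative error vanishes
on every network without a dominant bank. On random networks, for
$\sqrt2-1<\alpha<1$, the error has order $N^{-(1-\alpha)/(\alpha(1+\alpha))}$ and
no method does better. For $\alpha\ge1$ no method has vanishing error on these
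networks. Entropy maximization and gravity-based ensembles fail even for
$\alpha<1$. Repeated dates reveal the topology exactly, and with it the degree
distributions, the clustering coefficient and the path lengths. For $\alpha<1$ and
maximal degree $\Delta$, of order $\Delta^{(1+2\alpha)/(1+\alpha)}\ln N$ dates
suffice, which is optimal up to logarithmic factors.
\end{abstract}

\maketitle

Whether the default of one bank spreads to others depends on who has lent to whom.
An early empirical picture of these relations is due to Boss, Elsinger, Summer and
Thurner \cite{boss}. For Austria they found a contract size density with power law
exponent $1.87$, broad degree distributions, sectoral communities, little
clustering and short paths. Their measurement required supervisory records, which
fixed about $90\%$ of the liability matrix. The remainder was filled in by entropy
maximization, with no bound on the error. Most analysts have only the totals
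shown on balance sheets.

Reconstruction from totals has since become a subject of its own. Entropy
maximization \cite{upper} has been joined by minimum density solutions
\cite{mindens}, by ensembles built on the gravity formula \cite{cimini,parisi} and
by Bayesian sampling \cite{gandy}. These methods are ranked by comparison with
known networks \cite{horse}. The theory addresses other questions. In
\cite{gabrielli} it is shown when an ensemble reproduces the totals themselves. In
\cite{chang} error bounds are proved for proportional fitting when the
time-aggregated matrix is already known, and \cite{tseng} bounds the information
in the totals of a binary block. Network tomography shows that repeated totals
identify the laws of the individual flows \cite{vardi,cao}, including some
heavy-tailed laws \cite{singhal}. We know of no result that gives, for power law
contracts, the best attainable error or the number of dates needed to find the
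links. Here we obtain both. It turns out that the contract size law measured in
\cite{boss} is itself what makes recovery without supervisory records possible.

Let $L_{ij}\ge0$ be the amount that bank $i$ owes to bank $j$, with $L_{ii}=0$. A
cell $e=(i,j)$ with $L_e>0$ is a {\it link}, and a {\it line} is a row or a column.
We observe only the totals
\[
r_i=\sum_jL_{ij},\qquad a_j=\sum_iL_{ij},
\]
whose common sum is the volume $V$. The error of an estimate $\hat L$ is
\[
\varepsilon(\hat L)=\frac1V\sum_{i,j}|\hat L_{ij}-L_{ij}|,
\]
taken to be $0$ if $V=0$. The zero matrix has error $1$, and a nonnegative matrix
of volume at most $V$ has error at most $2$.

The set of links is arbitrary and unknown. Contract sizes are independent. Each
link has its own unknown scale $\sigma_e>0$, which may depend in any way on the two
banks. With $m_e=\sigma_e^\alpha$ we assume that $L_e\ge\sigma_e$ has a density
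$f_e$ satisfying
\begin{equation}
f_e(w)\le\kappa\,m_e\,w^{-1-\alpha},\qquad
\Prob(L_e>w)\ge\kappa^{-1}m_e\,w^{-\alpha}\qquad(w\ge\sigma_e).
\label{H}
\end{equation}
The {\it mass} of a set of links is the sum of their $m_e$. We write $d_v$ for the
mass of line $v$, $\Delta=\max_vd_v$, and $M$ for the total mass. For unit scales
$d_v$ is an out-degree or an in-degree, and $M$ is the number of links. For a cell
$(i,j)$, $d_i$ always refers to row $i$ and $d_j$ to column $j$. The lower bounds
will hold for every common density $f$ that vanishes below $1$ and satisfies
\begin{equation}
\kappa^{-1}w^{-1-\alpha}\le f(w)\le\kappa\,w^{-1-\alpha}\qquad(w\ge1).
\label{P}
\end{equation}
For $\alpha<1$ this is a special case of (\ref{H}). Positive constants $c,C$, and
the meaning of ``large'', depend only on $\alpha$ and $\kappa$. Two exponents will
appear,
\[
\beta=\frac{1-\alpha}{\alpha(1+\alpha)},\qquad\theta=\frac{1+2\alpha}{1+\alpha}.
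\]
The Austrian value $\alpha=0.87$ gives $\beta\approx0.08$ and $\theta\approx1.47$.

Our estimate for a single date is the following {\it matching rule}. Pair row $i$
with column $j\ne i$ if $a_j$ is the unique column total closest to $r_i$, and
$r_i$ is the unique row total closest to $a_j$. Put $\hat L_{ij}=\min(r_i,a_j)$ on
these pairs and zero elsewhere. The rule needs only sorting. The amount
$\min(r_i,a_j)$ is borrowed from the minimum density method \cite{mindens}.
Matching by closeness is used to detect loans in payment records \cite{furfine} and
to align noisy lists \cite{collier}. Large flows have also been recovered from
aggregate counters when the assignment of flows to counters is known
\cite{whales}. In our problem that assignment is the unknown.

\medskip\noindent
{\bf Sums of Contracts:}
We first collect three bounds on the totals. The last is a local large deviation
bound of a known type \cite{caravenna}. We prove it for unequal laws by singling
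out the largest term, as in \cite{asmussen}.

\smallskip\noindent
{\it Lemma 1. Assume (\ref{H}) with $\alpha<1$. Let $S$ be the sum and $W^*$ the
maximum of the sizes in a nonempty set of links of mass $d$. For all $g,t,x>0$:
(a) $\E\min(1,S/g)\le Cd\,g^{-\alpha}$;
(b) $\Prob(W^*<d^{1/\alpha}/t)\le e^{-t^\alpha/\kappa}$;
(c) the density of $S$ at $x$ is at most $Cd\,x^{-1-\alpha}$.}

\smallskip\noindent
{\it Proof.} We have
$\E\min(1,L_e/g)\le\kappa m_e\int_0^\infty\min(1,w/g)w^{-1-\alpha}dw=Cm_eg^{-\alpha}$.
Summing over $e$ gives (a). Put $y=d^{1/\alpha}$. The probability in (b) is zero if
$y/t<\sigma_e$ for some $e$. Otherwise it is at most
$\prod_e(1-\kappa^{-1}m_et^\alpha/d)\le e^{-t^\alpha/\kappa}$.

For (c) note that
\[
S/W^*\le\max(1,y/W^*)\sum_e\min(1,L_e/y).
\]
The first factor has a bounded fourth moment by (b). So does the second, which is
a sum of independent $[0,1]$ variables with bounded total mean. Hence
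$\E(S/W^*)^2\le C$ for every nonempty set of links. The claim is trivial for one
link. Otherwise let $S_e,W_e^*$ be the sum and maximum with $e$ left out.
Splitting according to the largest link, the density of $S$ at $x$ equals
\[
\sum_e\E\big[f_e(x-S_e)\,{\bf1}\{x-S_e\ge W_e^*\}\big].
\]
On the indicated event $x/(x-S_e)\le1+S_e/W_e^*$. Each term is therefore at most
$\kappa m_ex^{-1-\alpha}\,\E(1+S_e/W_e^*)^2\le Cm_ex^{-1-\alpha}$. \eop

\medskip\noindent
{\bf The Liability Matrix:}
A large contract appears twice in the data, once in a row total and once in a
column total. For $\alpha<1$ the contracts that can be recognized in this way carry
almost all of the volume.

\smallskip\noindent
{\it Theorem 1. Assume (\ref{H}) with $\sqrt2-1<\alpha<1$. On every network the
matching rule satisfies
\begin{equation}
\E\,\varepsilon(\hat L)\le C\sum_{{\rm lines}\ v}\Big(\frac{d_v}{M}\Big)^{1+\beta}
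\le2C\Big(\frac\Delta M\Big)^{\beta}.
\label{upperbound}
\end{equation}
For $0<\alpha\le\sqrt2-1$ the same holds with $\beta$ replaced by any fixed number
in $(0,1)$, on which $C$ then depends.}

\smallskip\noindent
{\it Proof.} Call a link {\it missed} if its row and column are not paired. The
volume of $\hat L$ is at most $V$, and $\hat L_e\ge L_e$ on links that are not
missed. Since $|z-z'|=z+z'-2\min(z,z')$,
\begin{equation}
\varepsilon(\hat L)\le2\sum_{e\ {\rm missed}}L_e/V.
\label{missed}
\end{equation}
We may assume $\Delta\le M/4$, as otherwise (\ref{upperbound}) follows from
$\varepsilon\le2$.

Fix a link $e=(i,j)$ and condition on $L_e=x$. Let $\rho$ be the sum of the other
links in row $i$ and column $j$, so that $|r_i-a_j|\le\rho$. Put
$g=\min(x/4,\,x^{1+\alpha}/M)$. If $e$ is missed, then one of the following events
occurs: $B_0=\{\rho>g\}$; or $B_k=\{\rho\le g,\ |r_k-a_j|\le\rho\}$ for a row
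$k\ne i$; or the corresponding event for a column other than $j$.

Condition also on row $i$ and column $j$. On $B_k$ the sum $r_k-L_{kj}$, which is
independent of these two lines, lies within $\rho$ of $a_j-L_{kj}\ge x$. By Lemma
1(c) this has probability at most $C\rho\,d_kx^{-1-\alpha}{\bf1}\{\rho\le g\}$.
Columns are treated in the same way. Given $x$, the probabilities of all the events
thus add up to at most
\[
\Prob(\rho>g)+CMx^{-1-\alpha}\,\E[\rho;\rho\le g]
\le C\,\E\min(1,\rho/g)\le C(d_i+d_j)g^{-\alpha}.
\]
With $y=M^{1/\alpha}$, $u=x/y$ and $h=(d_i+d_j)/M$, this is at most
\begin{equation}
Ch\,\big(u^{-\alpha}+u^{-\alpha(1+\alpha)}\big).
\label{pointwise}
\end{equation}

Each event depends on at most three lines. The links outside these lines have mass
at least $M/4$, and their sum $V'$ is independent of $x$ and of the event. Moreover
$x/V\le\min(1,u)\max(1,y/V')$, and $\E\max(1,y/V')\le C$ by Lemma 1(b). Applying
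this to each event, and also to the sure event, gives
\[
\E\big[(x/V){\bf1}\{e\ {\rm missed}\}\,\big|\,x\big]
\le C\min(1,u)\min\big\{1,\,h(u^{-\alpha}+u^{-\alpha(1+\alpha)})\big\}.
\]
The density of $u$ is at most $\kappa(m_e/M)u^{-1-\alpha}$. Put
$u_0=h^{1/(\alpha(1+\alpha))}<1$. The expected contribution of $e$ to
(\ref{missed}) is at most $Cm_e/M$ times
\[
\int_0^{u_0}u^{-\alpha}du+h\int_{u_0}^1u^{-\alpha(2+\alpha)}du+h.
\]
If $\alpha>\sqrt2-1$, then $\alpha(2+\alpha)>1$ and $\beta<1$, and this expression
is at most $Cu_0^{1-\alpha}=Ch^\beta$. Otherwise it is at most $Ch\ln(1/h)$.
Finally use $h^\beta\le(d_i/M)^\beta+(d_j/M)^\beta$ and sum over the links. \eop

\smallskip
The bound is a concentration index of the market. It tends to zero whenever no
line holds a fixed share of the mass, whatever the clustering or community
structure. If all lines have comparable mass, (\ref{pointwise}) says that a
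contract of size $(M/k)^{1/\alpha}$, typical for rank $k\ge1$, is missed with
probability at most $Ck^{1+\alpha}/N$. The rule thus locates about the
$N^{1/(1+\alpha)}$ largest contracts. Inequality (\ref{missed}) remains true if the
unassigned volume is afterwards distributed in any way.

\medskip\noindent
{\bf Entropy and Gravity Estimates:}
The standard methods do not share this property. Given only the totals, the
entropy maximizer is a limit of matrices with off-diagonal entries $x_iy_j$. It
therefore obeys
\begin{equation}
\hat L_{ij}\hat L_{kl}=\hat L_{il}\hat L_{kj}\qquad\text{for distinct }i,j,k,l.
\label{cross}
\end{equation}
The ensembles of \cite{cimini,parisi}, in their basic form, produce random matrices
with the gravity mean
\begin{equation}
\E[\hat L_{ij}\,|\,L]=r_ia_j/V\qquad(i\ne j).
\label{gravity}
\end{equation}

\noindent
{\it Proposition. Let the sizes have a common density (\ref{P}) with $\alpha<1$,
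and let $w^{1+\alpha}f(w)$ converge as $w\to\infty$. Along any sequence of networks
with $\Delta/M\to0$, nonnegative estimates obeying (\ref{cross}) have
$\liminf\E\,\varepsilon>0$. Estimates obeying (\ref{gravity}) have
$\liminf\E\,\varepsilon\ge2\alpha$.}

\smallskip\noindent
{\it Proof.} Let $W_1>W_2>\dots$ be the ordered sizes. It is classical that
$(W_k/V)_{k\ge1}$ converges in law to the Poisson--Dirichlet sequence $(P_k)$ with
parameters $(\alpha,0)$. Here $P_k>0$, $\sum P_k=1$ and $\E\sum P_k^2=1-\alpha$
\cite{pitman}. Given the ordered sizes, their positions among the links are
uniformly random. For fixed $K$, the $K$ largest links therefore involve $2K$
distinct banks with probability $1-O(K^2\Delta/M)$. Likewise, the other links in
the row and column of any one of them hold an expected share $O(\Delta/M)$ of $V$.

Let $(i,j)$ and $(k,l)$ be the two largest links. Under (\ref{cross}),
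$\min(\hat L_{ij},\hat L_{kl})\le\hat L_{il}+\hat L_{kj}$. The absolute error on
these four cells is then at least $W_2-L_{il}-L_{kj}$, so
$\liminf\E\,\varepsilon\ge\E P_2$. Under (\ref{gravity}), Jensen's inequality lets
us replace $\hat L$ by its mean. The error on the $K\times K$ block spanned by the
$K$ largest links then converges in law to
$\sum_{k\le K}(P_k-P_k^2)+\sum_{k\ne l\le K}P_kP_l$. As $K\to\infty$ its mean tends
to $2-2(1-\alpha)=2\alpha$. \eop

\smallskip
At $\alpha=0.87$ the limiting error of the gravity ensembles is thus at least
$1.74$, out of a possible $2$ for a matrix with the correct totals, while that of
the matching rule is zero.

\medskip\noindent
{\bf Limits of Reconstruction:}
A lower bound must respect the fact that the totals are exact real numbers. If two
contracts of nearly equal size exchange creditors, the small difference has to be
hidden. We spread it over other contracts, called {\it buffers}, along an
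electrical flow.

View an $n\times n$ block of cells as a bipartite graph on its $2n$ lines, with
each cell oriented from its row to its column. Two lines are {\it well connected}
if there is a unit flow between them, along buffer cells, whose sum of squares is
at most $40$. Adding a multiple of this flow to the buffers changes only the totals
of these two lines. It moves an amount from one to the other if they are parallel,
and it changes both equally otherwise. The next lemma combines a standard
extraction of an expander \cite{krivelevich} with the level set argument of
\cite{benjamini}.

\smallskip\noindent
{\it Lemma 2. Let each cell of the block, with at most one exception, be a buffer
independently with probability $q$, and let $n\to\infty$.
(a) If $q\ge1000/n$, then with probability $1-o(1)$ all pairs of lines outside some
set of at most $n/10$ lines are well connected.
(b) If $q\ge10\ln n/n$, then all pairs are well connected with probability
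$1-O(n^{-2})$.}

\smallskip\noindent
{\it Proof.} Except with probability $4^n(1-q)^{n^2/400-1}\le e^{-n}$, any set of
at least $n/20$ rows is joined by a buffer to any set of at least $n/20$ columns.
Let $\partial S$ denote the outside neighbors of a set $S$ of lines. Suppose
$n/10\le|S|\le1.1n$. Then $S$ has at least $n/20$ lines on one side. If it has
fewer on the other side, $|\partial S|\ge0.9n$. If not,
$|\partial S|\ge1.9n-1.1n$. In both cases $|\partial S|>|S|/2$.

Let $X$ be a largest set with $|X|\le n/10$ and $|\partial X|\le|X|/2$, possibly
empty, and delete it. A remaining set $S$ with $1\le|S|\le n$ has
$|\partial(X\cup S)|>|X\cup S|/2$. Hence $S$ keeps more than $|S|/2$ outside
neighbors. In particular the remaining graph is connected.

Give its edges unit resistance and send a unit current from $v$ to $v'$, with
potential $\phi$. Consider a level set $S=\{\phi\ge z\}$ that contains $v$ but not
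$v'$, with $|S|\le n$. The current leaving $S$ is $1$, and a neighbor $w$ receives
at least $z-\phi(w)>0$ of it. So at most $|S|/4$ neighbors have
$\phi(w)<z-4/|S|$. Lowering the level by $4/|S|$ thus enlarges the set by a factor
of at least $5/4$. Since $4\sum_{k\ge0}(4/5)^k=20$, the set
$\{\phi\ge\phi(v)-20\}$ contains $v'$ or has more than $n$ elements. The same holds
for $\{\phi\le\phi(v')+20\}$ and $v$. Two sets of more than $n$ lines intersect, so
in all cases $\phi(v)-\phi(v')\le40$. This difference is the sum of squares of the
current, which proves (a).

For (b), a set $X$ of size $k\le n/10$ and a set of size $\lfloor k/2\rfloor$
containing $\partial X$ can be chosen in at most $(2n)^{3k/2}$ ways. At least
$0.8nk$ cells lead from $X$ to lines outside both sets, and none may be a buffer.
Thus $\Prob(X\ne\emptyset)\le\sum_{k\ge1}(2n)^{3k/2}n^{-8k}=O(n^{-2})$. \eop

\smallskip
We use the Hellinger distance, $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. It does not
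increase when both measures are mapped by the same function. For probability
measures $H^2$ is subadditive over products, and the total variation distance lies
between $H^2/2$ and $H$ \cite{tsybakov}.

\smallskip\noindent
{\it Theorem 2. Let $\alpha>0$ and let $N$ be large. Let each off-diagonal cell be
a link independently with probability $p$, where $C/N\le p\le1/2$, with sizes drawn
from (\ref{P}). Every estimate based on the totals, even with $p$ and $f$ known,
satisfies}
\[
\E\,\varepsilon(\hat L)\ge cN^{-\beta}\quad(\alpha<1),\qquad\qquad
\E\,\varepsilon(\hat L)\ge c\quad(\alpha\ge1).
\]

\noindent
{\it Proof.} Work in the block formed by the first $n=\lfloor N/2\rfloor$ rows and
the last $n$ columns. Put $\bar M=n^2p$ and $d_*=1000\cdot2^{2+\alpha}\kappa$. We
may assume $np\ge d_*$. Let $s=(np/d_*)^{1/\alpha}$ if $\alpha<1$, and $s=1$
otherwise.

{\it Buffers.} The density $\psi(w)=(2/s)\sin^2(\pi(w-s)/s)$ on $[s,2s]$ satisfies
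$pf\ge(1000/n)\psi$. We can therefore generate each cell of the block by declaring
it a buffer with probability $1000/n$ and, in that case, drawing its value from
$\psi$. Let $Z$ record which cells are buffers and the values of all other cells of
$L$. Since $\int((\sqrt\psi)')^2=\pi^2/s^2$, shifting the buffer values by a vector
${\bf u}$ changes their law by $H\le\pi|{\bf u}|/s$. Put $\delta=s/40$. Given $Z$,
moving an amount of at most $\delta$ between two well connected columns changes the
law of the totals by at most $\pi\sqrt{40}/40<1/2$ in total variation.

{\it Switches.} Fix a cell $(i,j)$ of the block and a level $t$ with
$3s\le t\le x_*:=(\bar Ms)^{1/(1+\alpha)}$. Put $\mu=\bar Ms\,t^{-1-\alpha}\ge1$.
For $k\ne i$ and $l\ne j$ in the block define
\[
A_{kl}=\{t<L_{ij}\le2t,\ \ |L_{kl}-L_{ij}|\le\delta,\ \ L_{il}=L_{kj}=0\}.
\]
On this event none of the four cells is a buffer. By (\ref{P}),
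$\sum_{k,l}\Prob(A_{kl})\ge c\,p\,t^{-\alpha}\mu$. Let $\tau_{kl}$ exchange columns
$j$ and $l$ within rows $i$ and $k$. This involution preserves the law of $Z$. On
$A_{kl}$ it sets $L_{ij}$ to zero and leaves the buffers in place. Its only effect
on the totals is to move at most $\delta$ between columns $j$ and $l$.

Let $F(Z)$ count the pairs $(k,l)$ with $Z\in A_{kl}$, and let $F'(Z)$ count those
with $\tau_{kl}Z\in A_{kl}$. Let $V^+(Z)\le2V$ be the volume with every buffer
raised to $2s$. Put $b=\bar M^{1/\alpha}$, $\bar M\ln\bar M$ or $\bar M$ according
as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Let $G_{kl}$ be the part of $A_{kl}$ on
which
\[
F(Z)\le C_1\mu,\qquad F'(\tau_{kl}Z)\le C_1\mu,\qquad V^+(Z)\le C_1b,
\]
and columns $j,l$ are well connected. We claim that
$\Prob(G_{kl}\,|\,A_{kl})\ge1/3$ for a large constant $C_1$.

Given $A_{kl}$, all other cells keep their independent laws. One of them lies
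within $\delta$ of a given value above $t$ with probability at most
$C\mu/n^2$. Hence $F$ has conditional mean at most $1+C\mu$. In $F'(\tau_{kl}Z)$
the pair $(k,l)$ contributes $1$. Every other pair requires such a coincidence for
an unconditioned cell, so the same bound holds. Next, $V$ is at most $5t\le Cb$
plus the sum of the other cells. Except with small probability none of these
exceeds a large multiple of $\bar M^{1/\alpha}$, and their sum truncated at that
level has mean at most $Cb$. By Markov's inequality each of the three displayed
conditions fails with probability at most $1/10$. Finally, by Lemma 2(a) and
symmetry, two given columns are well connected with probability at least
$0.81-o(1)$. Conditioning four cells not to be buffers changes this by $O(1/n)$.
The claim follows.

{\it Counting errors.} Let ${\cal E}_t$ be the event that $V\le C_1b$ and exactly
one of $L_{ij},\hat L_{ij}$ exceeds $t$. For $Z\in G_{kl}$, the laws of the totals
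given $Z$ and given $\tau_{kl}Z$ are within $1/2$ in total variation. But
$L_{ij}>t$ in the first case and $L_{ij}=0$ in the second. Therefore
\[
\Prob({\cal E}_t\,|\,Z)+\Prob({\cal E}_t\,|\,\tau_{kl}Z)\ge1/2.
\]
Any $Z$ belongs to at most $C_1\mu$ of the sets $G_{kl}$ and $\tau_{kl}G_{kl}$
taken together. Integrating over $G_{kl}$ and summing over $k,l$ gives
\[
\Prob({\cal E}_t)\ge\frac1{2C_1\mu}\sum_{k,l}\Prob(G_{kl})\ge c\,p\,t^{-\alpha}.
\]
Now $|\hat L_{ij}-L_{ij}|$ is the length of the set of levels $t$ that separate the
two numbers. Summing over the block,
\[
\E\,\varepsilon(\hat L)\ge c\,\frac{\bar M}{b}\int_{3s}^{x_*}t^{-\alpha}dt.
\]
For $\alpha\ge1$ the right side is bounded below by a positive constant. For
$\alpha<1$ we have $x_*/s=(d_*n)^{1/(1+\alpha)}$ and $b/s=(d_*n)^{1/\alpha}$. The
right side is then at least $c(x_*/b)^{1-\alpha}\ge cN^{-\beta}$. \eop

\smallskip
In these networks $M\ge\E M/2$ except with probability $e^{-cN}$, and
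$\E d_v^{2}\le C(Np)^{2}$. For $\sqrt2-1<\alpha<1$, Theorem 1 therefore gives
$\E\,\varepsilon\le CN^{-\beta}$. In this range the optimal error has exact order
$N^{-\beta}$ at every density covered by Theorem 2, and the matching rule attains
it. For all $\alpha$, vanishing error is attainable on these networks if and only
if the contract size exponent $1+\alpha$ is below $2$.

\medskip\noindent
{\bf Degrees, Clustering and Path Lengths:}
These statistics give small links the same weight as large ones, so we turn to
several dates. Let the set of links be fixed. At each of $T$ dates the sizes are
drawn afresh, from laws (\ref{H}) with unit scales that do not change over time.

We use a sign test. Group the dates into disjoint pairs, and mark the second date
of a pair by a prime. For a cell $(i,j)$ with $i\ne j$, and for
$x,g\in\{1,2,4,\dots,2^N\}$, put
\[
U={\bf1}\{r_i\ge x,\ |r_i-a_j|\le g\},\qquad
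U'={\bf1}\{r_i\ge x,\ |r_i-a_j'|\le g\}.
\]
Let $n_+$ count the pairs of dates with $U>U'$, and $n_-$ those with $U<U'$. Report
a link if, for some $x$ and $g$,
\begin{equation}
n_+-n_->\sqrt{12\,(n_++n_-)\ln N}.
\label{test}
\end{equation}
The test requires no knowledge of $\alpha$, $\kappa$ or the degrees.

\smallskip\noindent
{\it Theorem 3. Let $\alpha<1$ and let $N$ be large. On every network, with
probability at least $1-1/N$, the test reports no false link and reports every link
$(i,j)$ for which
\begin{equation}
T\ge C\,(d_id_j)^{\alpha/(1+\alpha)}(d_i+d_j)^{1/(1+\alpha)}\ln N.
\label{dates}
\end{equation}
In particular, $T\ge2C\Delta^\theta\ln N$ dates give the adjacency matrix exactly.}

\smallskip\noindent
{\it Proof.} If $(i,j)$ is not a link, then $r_i,a_j,a_j'$ are independent and the
last two have the same law. Given $n_++n_-$, the difference $n_+-n_-$ is then a sum
of independent fair signs. By Hoeffding's inequality (\ref{test}) has probability
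at most $N^{-6}$. Summing over $i,j,x,g$ gives at most $2N^{-2}$.

Now let $(i,j)$ be a link, with $\rho$ as in the proof of Theorem 1. By Lemma 1(a)
there is a power of two $g$, of order $(d_i+d_j)^{1/\alpha}$, with
$\Prob(\rho\le g)\ge1/2$. Let $x$ be the least power of two with
$x^{1+\alpha}\ge Kd_id_jg$, for a large constant $K$. Since
$d_id_j\ge(d_i+d_j)/2$, we have $x\ge2g$. Both numbers lie on the grid for large
$N$. As $L_{ij}$ and $\rho$ are independent,
\[
q:=\Prob(U=1)\ge x^{-\alpha}/(2\kappa).
\]
As $r_i$ and $a_j'$ are independent, Lemma 1(a) and (c) give
\[
\Prob(U'=1)\le Cd_ix^{-\alpha}\cdot g\,d_jx^{-1-\alpha}\le Cx^{-\alpha}/K\le q/10.
\]
So each of the $T'=\lfloor T/2\rfloor$ pairs of dates counts towards $n_+$ with
probability at least $0.9q$, and towards $n_-$ with probability at most $0.1q$.
Condition (\ref{dates}) makes $T'q$ at least a large multiple of $\ln N$. By
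Chernoff's bound, $n_+\ge0.8T'q$ and $n_-\le0.2T'q$ except with probability
$N^{-4}$. Then $n_+-n_-\ge0.6(n_++n_-)$, and (\ref{test}) holds. A union bound over
the links completes the proof. \eop

\smallskip
The degree distributions, the clustering coefficient and the average path length
studied in \cite{boss} are functions of the adjacency matrix. They are all obtained
without error. Links between banks of bounded degree are found after $O(\ln N)$
dates, regardless of any hubs elsewhere.

\medskip\noindent
{\bf Number of Dates:}
The test looks at only two totals at a time. Nevertheless, no use of all $2N$
totals can lower the exponent $\theta$.

\smallskip\noindent
{\it Theorem 4. Assume (\ref{P}) with $\alpha<1$. Let $\Delta$ be large and
$N\ge16\Delta$. If
\[
T\le c\,\Delta^\theta\,\frac{\ln(N/\Delta)}{(\ln\Delta)^{3/2}},
\]
then every procedure, on some network with degrees at most $\Delta$, returns a
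wrong adjacency matrix with probability above $1/2$.}

\smallskip\noindent
{\it Proof.} Write $n=\Delta$ and $\ell=\ln n$. Let $P_1$ be the law of the totals,
at one date, when each of $n$ banks owes money to each of $n$ other banks. Let
$P_0$ be the law with one link $e=(i,j)$ removed. We shall prove
\begin{equation}
H^2:=H^2(P_0,P_1)\le Cn^{-\theta}\ell^{3/2}.
\label{hell}
\end{equation}
This suffices. Take $J=\lfloor N/2n\rfloor\ge8$ disjoint copies of the block, and
decide by independent fair coins which of them contain $e$. By Le Cam's inequality
\cite{tsybakov}, the best guess for one coin errs with probability at least
$\frac14(1-H^2/2)^{2T}\ge\frac14e^{-2TH^2}$. The copies are independent. If
$T\le\ln J/(4H^2)$, all guesses are therefore right with probability at most
$e^{-\sqrt J/4}<1/2$.

{\it Buffers.} Put $q=10\ell/n$, $s^\alpha=c_0n\ell^{-3/2}$ and
$\delta=s/(8\sqrt\ell)$. Let $\psi$ be the normal density with mean $3s/2$ and
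variance $\delta^2$, conditioned on $[s,2s]$. For small $c_0$ we have
$q\psi\le f/2$. Declare each cell other than $e$ a buffer with probability $q$, with
value drawn from $\psi$. The non-buffer values have sub-probability density
$f_0=f-q\psi\ge f/2$. Dropping the conditioning in $\psi$ changes $P_0$ and $P_1$ by
$O(n^{-6})$ in total variation, so we take the buffers to be exactly normal.

Let $\Pi$ be the joint law of the labels and values of all cells other than $e$,
and let $\|\cdot\|$ be the norm in $L^2(\Pi)$. As before, $Z$ consists of the
labels and the non-buffer values. Call $Z$ good if all pairs of lines are well
connected. By Lemma 2(b) this fails with probability $O(n^{-2})$. Given $Z$, a shift
of the buffers by ${\bf u}$ has a likelihood ratio $\Lambda_{\bf u}$ with mean $1$
and second moment $\exp(|{\bf u}|^2/\delta^2)$.

{\it Removing the link.} Draw a configuration from $\Pi$ and an independent size
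$W\sim f$ for $e$. For good $Z$ we build a configuration without $e$ that has the
same totals. Put
\[
m(w)=c_1n^2\delta\,w^{-1-\alpha}
\]
with a small constant $c_1$, and define $x>\delta$ by $m(x)=8\ell$.

(i) If $W\le\delta$, add $W$ to $r_i$ and $a_j$ by a shift with
$|{\bf u}|\le\sqrt{40}\,W$.

(ii) If $\delta<W\le x$, call $(k,l)$, with $k\ne i$ and $l\ne j$, a {\it partner}
if none of $(k,l),(i,l),(k,j)$ is a buffer, $|L_{kl}-W|\le\delta/2$, and
$L_{il},L_{kj}\le\delta$. If there are at least $m(W)$ partners, choose one
uniformly. Replace $(L_{il},L_{kj},L_{kl})$ by $(W,L_{kl},L_{il})$. Four totals are
now wrong, each by at most $2\delta$, and the row errors and column errors have
equal sums. Correct them by a shift with $|{\bf u}|\le C\delta$.

In all other cases the construction fails. Except with probability $e^{-cn}$, at
least $n/2$ indices $l$ meet the conditions on $(i,l)$, and at least $n/2$ indices
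$k$ meet those on $(k,j)$. The number of partners is then binomial with mean at
least $2m(W)\ge16\ell$, if $c_1$ is small. It falls below $m(W)$ with probability
at most $n^{-2}$. The total failure probability is thus
$\eta\le Cx^{-\alpha}+O(n^{-2})$.

Let $D_1,D_2$ be the densities, relative to $\Pi$, of the sub-probability laws
produced in (i) and (ii). The totals have law $P_0$ under $\Pi$. Under
$(D_1+D_2)\Pi$ their law is $P_1$ less a part of mass $\eta$. Using
$(\sqrt D-1)^2\le(D-1)^2$ we get
\begin{equation}
H^2\le4\|D_1-1\|^2+4\|D_2\|^2+2\eta.
\label{split}
\end{equation}

{\it Second moments.} For good $Z$ we have
$D_1=\int_0^\delta f(w)\Lambda_{{\bf u}(w)}dw$, and $\Lambda_{{\bf u}(w)}-1$ has
conditional $L^2$ norm at most $Cw/\delta$. By Minkowski's inequality,
\[
\|D_1-1\|\le O(1/n)+\Prob(W>\delta)+C\int_0^\delta\frac w\delta f(w)\,dw
\le O(1/n)+C\delta^{-\alpha}.
\]

In (ii), given $(k,l)$, the output determines $W$ and the three old values, except
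for the discarded $L_{kj}$. Integrating out that value costs a factor of at most
$1$. The size $W$ has density $f\le2f_0$, and the partner is chosen with
probability at most $1/m(W)$. Hence $D_2\le2\sum_{k,l}\xi_{kl}\bar\Lambda_{kl}$.
Here $\bar\Lambda_{kl}$ is an average of likelihood ratios with
$|{\bf u}|\le C\delta$, and, in terms of the output,
\[
\xi_{kl}=\frac{{\bf1}\{\delta<L_{il}\le x,\ |L_{kj}-L_{il}|\le\delta/2,\
\text{neither cell is a buffer}\}}{m(L_{il})}.
\]
Minkowski's inequality, given $Z$, yields $\|D_2\|^2\le C\,\E(\sum\xi_{kl})^2$.

Expand the square. Values linked by the indicator agree within a factor of $2$, and
a cell falls within $\delta/2$ of a value of order $w$ with probability at most
$Cm(w)/n^2$. The terms with two equal pairs $(k,l)$ contribute at most
\[
Cn^2\int_\delta^xw^{-1-\alpha}\,\frac{m(w)}{n^2}\,\frac{dw}{m(w)^2}
\le\frac{Cx}{n^2\delta}\le Cx^{-\alpha}.
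\]
The terms that share exactly one index contribute at most
\[
Cn^3\int_{\delta/2}^{2x}w^{-1-\alpha}\Big(\frac{m(w)}{n^2}\Big)^2\frac{dw}{m(w)^2}
\le C\delta^{-\alpha}/n.
\]
The remaining terms are products of independent factors. They contribute at most
$(\E\sum\xi_{kl})^2\le C\delta^{-2\alpha}$.

Now $\delta^\alpha$ has order $n\ell^{-(3+\alpha)/2}$, so $x^\alpha$ has order
$n^\theta\ell^{-3/2}$. Since $\theta<2$, the terms of order $x^{-\alpha}$ dominate
in (\ref{split}). This proves (\ref{hell}). \eop

\smallskip
For $\Delta\le\sqrt N$, Theorems 3 and 4 agree up to a factor of order
$(\ln\Delta)^{3/2}$.

\medskip
The contract size law of \cite{boss} thus has a consequence beyond describing one
market. With an exponent below $2$, and independent contracts, totals from one date
determine the liability matrix up to a vanishing share of its volume. Totals from
enough dates determine the whole topology. Neither step needs a loan register, both
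come with error bounds, and the exponents $\beta$ and $\theta$ cannot be improved
in the ranges stated. Entropy and gravity estimates do not extract this
information. For a supervisor the same results show that publishing totals can
disclose the largest bilateral positions.

These are theorems about a model, and we have analyzed no data. They neither
confirm nor contradict the numerical values in \cite{boss}, which rest mainly on
observed entries. Independence between contracts, and in Theorems 3 and 4 between
dates, is an idealization. Our constants are not optimized, and $N^{-0.08}$
decreases slowly. Theorem 1 therefore gives no useful numerical guarantee for $900$
banks, and ten dates are far fewer than Theorem 3 requires for a head institution.
By Theorems 2 and 4, however, the slow rate and the polynomial growth in the degree
belong to the problem and not to our methods. The optimal single-date rate for
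$\alpha\le\sqrt2-1$, and the exact logarithmic factor in the number of dates,
remain open.

\begin{thebibliography}{99}
\bibitem{boss}
M. Boss, H. Elsinger, M. Summer, and S. Thurner,
Quantitative Finance {\bf 4}, 677 (2004); arXiv:cond-mat/0309582.

\bibitem{upper}
C. Upper and A. Worms, European Economic Review {\bf 48}, 827 (2004).

\bibitem{mindens}
K. Anand, B. Craig, and G. von Peter, Quantitative Finance {\bf 15}, 625 (2015).

\bibitem{cimini}
G. Cimini, T. Squartini, D. Garlaschelli, and A. Gabrielli,
Sci. Rep. {\bf 5}, 15758 (2015).

\bibitem{parisi}
F. Parisi, T. Squartini, and D. Garlaschelli,
New J. Phys. {\bf 22}, 053053 (2020).

\bibitem{gandy}
A. Gandy and L.A.M. Veraart, Management Science {\bf 63}, 4428 (2017).

\bibitem{horse}
K. Anand et al., Journal of Financial Stability {\bf 35}, 107 (2018).

\bibitem{gabrielli}
A. Gabrielli, V. Macchiati, and D. Garlaschelli, arXiv:2305.17285 (2023).

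\bibitem{chang}
S. Chang, F. Koehler, Z. Qu, J. Leskovec, and J. Ugander,
Proc. ICML (2024); arXiv:2402.18697.

\bibitem{tseng}
Y.-H. Tseng, arXiv:2609.07077 (2026).

\bibitem{vardi}
Y. Vardi, J. Amer. Statist. Assoc. {\bf 91}, 365 (1996).

\bibitem{cao}
J. Cao, D. Davis, S. Vander Wiel, and B. Yu,
J. Amer. Statist. Assoc. {\bf 95}, 1063 (2000).

\bibitem{singhal}
H. Singhal and G. Michailidis, Inverse Problems {\bf 23}, 1821 (2007).

\bibitem{furfine}
C.H. Furfine, Financial Markets, Institutions and Instruments {\bf 8}(5), 24 (1999).

\bibitem{collier}
O. Collier and A.S. Dalalyan, J. Mach. Learn. Res. {\bf 17}(6), 1 (2016).

\bibitem{whales}
M. Raginsky, S. Jafarpour, R. Willett, and R. Calderbank, arXiv:1003.2836 (2010).

\bibitem{caravenna}
F. Caravenna and R. Doney, Electron. J. Probab. {\bf 24}, no. 72 (2019).

\bibitem{asmussen}
S. Asmussen and D.P. Kroese, Adv. Appl. Probab. {\bf 38}, 545 (2006).

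\bibitem{pitman}
J. Pitman and M. Yor, Ann. Probab. {\bf 25}, 855 (1997).

\bibitem{krivelevich}
M. Krivelevich, in {\it Surveys in Combinatorics 2019}
(Cambridge University Press, 2019).

\bibitem{benjamini}
I. Benjamini and G. Kozma, Combinatorica {\bf 25}, 645 (2005).

\bibitem{tsybakov}
A.B. Tsybakov, {\it Introduction to Nonparametric Estimation}, Sec. 2.4
(Springer, 2009).
\end{thebibliography}
\end{document}
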